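\documentclass[11pt]{amsart}
\usepackage[a4paper,centering,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[A near-optimal CFSG-free Jordan's theorem]{A near-optimal CFSG-free Jordan's theorem over finite fields}
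\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p\geq5$. We show, without the Classification of Finite Simple Groups (CFSG), that every subgroup of $\GL_n(\F_q)$ has a normal subgroup of index at most $q^{n^{1+o(1)}}$ built from a $p$-group, an abelian group, and simple groups of Lie type in characteristic $p$. The exponent of $n$ is optimal. The bound is nontrivial even for fixed $q$, where the explicit Larsen--Pink theorem gives no information. We deduce a CFSG-free form of Liebeck's bound for maximal subgroups of classical groups. The main new tool is an estimate for exponential sums over a linear group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

A finite group of complex matrices of a given dimension cannot be far from abelian. This was discovered by Jordan~\cite{Jor78}.

\begin{theorem}[Jordan's theorem]
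There is a function $J(n)$ such that every finite $\Gamma\leq\GL_n(\mathbb{C})$ has an abelian normal subgroup of index at most $J(n)$.
\end{theorem}

Using the Classification of Finite Simple Groups (CFSG) and building on work of Weisfeiler~\cite{Wei84}, Collins~\cite{Col07} found the optimal value $J(n)=(n+1)!$ for $n\geq71$. The best published CFSG-free bound is $e^{O(n^2/\log n)}$ and goes back to Blichfeldt; see \cite[Thm.~14.12]{Isa76} and~\cite{Mul26}.

In characteristic $p$ one must also allow $p$-groups and groups of Lie type. Larsen and Pink~\cite{LP11} proved without CFSG that, up to an index $J'(n)$, nothing else occurs. Bajpai and Dona~\cite{BD24} made their argument explicit and obtained $J'(n)=n^{n^{2^{23}n^{10}}}$, whereas with CFSG one may take $J'(n)=(n+2)!$ for $n\geq71$ \cite{Col08}.

These two bounds carry very different information. Since $|\GL_n(\F_q)|<q^{n^2}$, the first says nothing about subgroups of $\GL_n(\F_q)$ unless $q$ is at least doubly exponential in $n$. The second implies that, even over the smallest fields, a quasisimple linear group of order well above $n!$ must be of Lie type. Our main result gives a conclusion of this second kind without CFSG.

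\begin{theorem}\label{th:main}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $q$ be a power of a prime $p\geq5$, and let $\Gamma\leq\GL_n(\F_q)$. Then $\Gamma$ has normal subgroups $\Gamma_3\leq\Gamma_2\leq\Gamma_1$ such that
\begin{enumerate}[(a)]
\item $|\Gamma/\Gamma_1|\leq q^{C_\eta n^{1+\eta}}$;
\item $\Gamma_1/\Gamma_2$ is a direct product, possibly empty, of simple groups of Lie type in characteristic $p$;
\item $\Gamma_2/\Gamma_3$ is abelian of order prime to $p$;
\item $\Gamma_3$ is a $p$-group.
\end{enumerate}
\end{theorem}

For fixed $q$, and more generally for $\log q=n^{o(1)}$, the index in (a) is $\exp(n^{1+o(1)})$, as is $(n+2)!$. The group of permutation matrices shows that the statement is false for $\eta=0$. The essential case of the theorem is the following.

\begin{theorem}\label{th:simple}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $q$ be a power of a prime $p\geq5$, and let $S\leq\GL_n(\F_q)$ be quasisimple and irreducible. Then either $S/Z(S)$ is of Lie type in characteristic $p$, or the normalizer of $S$ in $\GL_n(\F_q)$ has order at most $q^{C_\eta n^{1+\eta}}$.
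\end{theorem}

By Aschbacher's theorem~\cite{Asc84}, the maximal subgroups of a classical group either belong to explicit geometric families or to a class $\mathcal{S}$ of almost simple irreducible subgroups. Applications usually control $\mathcal{S}$ through a theorem of Liebeck~\cite{Lie85}, which rests on CFSG: apart from some alternating and symmetric groups, its members have order less than $q^{3n}$. See~\cite{BW26} for the latest refinement.

\begin{corollary}\label{co:liebeck}
Let $H\in\mathcal{S}$ be a maximal subgroup of an almost simple classical group with natural module $\F_q^n$, in characteristic $p\geq5$. Then, independently of CFSG, $|H|\leq q^{C_\eta n^{1+\eta}}$ for every $\eta>0$.
\end{corollary}

These results are linear analogues of the CFSG-free bounds of Babai~\cite{Bab81} and Pyber~\cite{Pyb93} for primitive permutation groups. For linear groups over small fields, earlier CFSG-free recognition theorems assume transitivity~\cite{CK79} or the presence of special elements~\cite{Tho71,EV20}. We know of no earlier CFSG-free bound in Theorem~\ref{th:simple} even of the form $q^{o(n^2)}$ for fixed $q$.

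Unlike \cite{LP11,BD24}, we use three substantial theorems on finite groups, all older than CFSG and independent of it: the odd order theorem, a theorem of Glauberman on automorphisms, and Thompson's theorem on quadratic pairs. They are stated in Section~\ref{se:quoted}. Our results also fall short of what CFSG gives in two further respects. The bound depends on $q$, so it does not replace~\cite{BD24} when $q$ is enormous compared with $n$. Moreover, $p=2,3$ are excluded: Thompson's theorem needs $p\geq5$, and the rest of the argument needs $p$ odd.

\subsection{Outline of the strategy}

Sections~\ref{se:mod} and~\ref{se:lin} contain preliminaries on modules and on finite linear groups. Their main purpose is to show that several quantities are at most $q^{O(n\log^2n)}$, and so are negligible for us.

Section~\ref{se:exp} contains the main new idea. Suppose that a linear group $S$ has subgroups $X,Y$ with $(y-1)(x-1)=0$ for all $x\in X$ and $y\in Y$. Then $yx=x+y-1$, so that $S$ contains a sumset. If $X$ is large and $Y$ has small index, we show under two nondegeneracy conditions that exponential sums over $S$ are very small (Proposition~\ref{pr:exp}). Consequently a small block of a matrix in $S$ can be prescribed arbitrarily.

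In Section~\ref{se:est} we fix an extremal counterexample to Theorem~\ref{th:simple} and derive estimates for its sections. We bound the number of elements with a large fixed space, which plays the role of the dimensional estimates in \cite{LP11,BD24}. We also study how many vectors must be fixed to make a group negligible.

In Section~\ref{se:find} a second extremal choice produces a quasisimple section to which Proposition~\ref{pr:exp} applies. By prescribing a suitable block we find in it an element $g\neq1$ with $(g-1)^2=0$, contradicting Thompson's theorem. Section~\ref{se:final} deduces the statements above.

\section{Modules}\label{se:mod}

In this section we fix notation and prove two averaging lemmas.

\subsection{Basic nomenclature}

Groups are finite, and $q$ is a power of an odd prime $p$. Modules are finite-dimensional, and over $\F_q$ unless another field is named. We write $\log$ for the logarithm in base $2$, and $f\ll g$ for $f=O(g)$. In $\Prob$ and $\E$, random elements are uniform and independent.

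The \emph{size} of a nonempty finite set $X$ is $\|X\|=\log_q|X|$. For groups $L\leq H$ we put $\|H:L\|=\|H\|-\|L\|$, and $\|H\|_p$ is the size of a Sylow $p$-subgroup of $H$.

Let $H\leq\GL(U)$. For $h\in H$ we put $\nu(h)=\rk(h-1)$, and we call $h$ \emph{quadratic} if $h\neq1$ and $(h-1)^2=0$. The fixed space of $H$ is $C_U(H)$, and $[U,H]=\sum_h(h-1)U$. We write $H^W$ for the group induced on a submodule $W$, and $H_{\mathbf v}$ for the pointwise stabilizer of a tuple of vectors $\mathbf v$. For $D\in\End(U)$, the space $\row D\subseteq U^*$ is the annihilator of $\ker D$. The direct sum of the composition factors of $U$ is denoted by $\overline U$, and the kernel of $H$ on $\overline U$ is $O_p(H)$.

A group is \emph{quasisimple} if it is perfect and simple modulo its centre. The \emph{components} of $H$ are its quasisimple subnormal subgroups. They commute with each other and with the Fitting subgroup $F(H)$, their product is denoted by $E(H)$, and $C_H(E(H)F(H))\leq F(H)$; see \cite[\S31]{Asc00}. We call a quasisimple group \emph{foreign} if its simple quotient is not of Lie type in characteristic $p$.

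\subsection{Translates of subspaces}

The next lemma is known: see \cite[Lem.~3.6]{VZ26} for \eqref{eq:avg}, and \cite{ABRS18} for the underlying submodularity argument.

\begin{lemma}\label{le:avg}
Let $U\neq0$ be an $H$-module over any field. Let $\mathbf W$ be a random subspace of $U$, taking finitely many values, whose distribution is $H$-invariant. Then the maximum of $\E\dim(A\cap\mathbf W)/\dim A$ over nonzero subspaces $A$ is attained at a submodule.

In particular, if $U$ is irreducible and $W$ is a subspace of dimension $\alpha\dim U$, then
\begin{align}
\E_{h}\dim(A\cap hW)&\leq\alpha\dim A\quad\text{for every subspace }A,\label{eq:avg}\\
\E_{h_1,\ldots,h_r}\dim(h_1W+\dots+h_rW)&\geq(1-(1-\alpha)^r)\dim U.\label{eq:span}
\end{align}
\end{lemma}

\begin{proof}
The function $f(A)=\E\dim(A\cap\mathbf W)$ takes finitely many values and satisfies $f(A+B)+f(A\cap B)\geq f(A)+f(B)$. If $\mu$ is the maximum in question, it follows that the subspaces with $f(A)=\mu\dim A$ are closed under sums. The largest of them is $H$-invariant. This proves the first claim and \eqref{eq:avg}. By \eqref{eq:avg}, the expected codimension of $A+hW$ is at most $1-\alpha$ times that of $A$, which gives \eqref{eq:span}.
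\end{proof}

\subsection{Fixed spaces}

\begin{lemma}\label{le:fix}
Let $U\neq0$ be an $H$-module.
\begin{enumerate}[(a)]
\item The nontrivial composition factors of $U$ have total dimension at most $4\,\E_h\nu(h)$.
\item If $p\nmid|H|$, there are $O(1+\log\dim U)$ elements of $H$ whose common fixed space is $C_U(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume that $U$ is irreducible and nontrivial, of dimension $d$. For $D,D'\in\End(U)$, factoring $D-D'$ through $\im D\oplus\im D'$ gives
\[
\rk(D-D')\geq\rk D+\rk D'-\dim(\row D\cap\row D')-\dim(\im D\cap\im D').
\]
Choose $x\in H$ with $r=\nu(x)>0$ maximal. Take $D=x-1$ and $D'=x'-1$ for a random conjugate $x'$ of $x$. The left side is $\nu(x^{-1}x')\leq r$, so \eqref{eq:avg} for $U$ and $U^*$ gives $r\geq2r-2r^2/d$. Hence $r\geq d/2$, and we conclude by averaging $\nu(h)+\nu(hx)\geq r$ over $h$.

For (b), Maschke's theorem lets us assume that $U$ has no trivial composition factor. Apply Lemma~\ref{le:avg} with $\mathbf W=C_U(h)$. By (a), every subspace $A$ satisfies $\E_h\dim(A\cap C_U(h))\leq\frac34\dim A$, and we choose the elements greedily.
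\end{proof}

\section{Finite linear groups}\label{se:lin}

In this section we bound $p$-subgroups, the index of $E(H)$, and the number of conjugacy classes. Implied constants are absolute, and $n\geq2$.

\subsection{Quoted results}\label{se:quoted}

\begin{theorem}\label{th:quoted}
The following statements hold, and their proofs do not use CFSG.
\begin{enumerate}[(a)]
\item {\rm(Feit--Thompson~\cite{FT63})} Groups of odd order are solvable.
\item {\rm(Glauberman~\cite{Gla66})} The automorphisms of a nonabelian simple group that fix a given Sylow $2$-subgroup pointwise form a group with a normal $2$-complement. By (a), this group is solvable.
\item {\rm(Thompson~\cite{Tho71})} If $p\geq5$ and $L\leq\GL_n(\F_q)$ is irreducible and generated by quadratic elements, then $L$ is a central product of quasisimple groups whose simple quotients are of Lie type in characteristic $p$.
\item {\rm(P\'alfy~\cite{Pal82}, Wolf~\cite{Wol82})} If $L\leq\GL_n(\F_q)$ is solvable, then $\|L:O_p(L)\|\leq3n$.
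\item A simple group $L$ of Lie type in characteristic $p$ satisfies $\|L\|\leq3\|L\|_p$ and $|\Out(L)|\ll\log|L|$.
\end{enumerate}
\end{theorem}

For published proofs of (c), see Ho~\cite{Ho76a,Ho76b} and Timmesfeld~\cite{Tim99}. It is usually stated for $q=p$; the general case follows by passing to an irreducible $\F_pL$-submodule, which is still faithful. Part (e) is read off from \cite[Tables~5.1.A--B]{KL90}.

\subsection{Groups without quadratic elements}

The following argument is a linear-algebra relative of Thompson's replacement theorem.

\begin{lemma}\label{le:sylow}
If a $p$-group $P\leq\GL_n(\F_q)$ has no quadratic elements, then $\|P\|\ll n\log^2n$.
\end{lemma}

\begin{proof}
Choose $r\ll\log n$ with $q^r>n$, and let $U=\F_{q^r}^n$. Let $A\leq P$ be abelian, let $R$ be the $\F_{q^r}$-algebra that it spans, and choose $v\in U$ with $\dim Rv$ maximal. We claim that $A_v=1$.

Let $a\in R$ satisfy $av=0$, and suppose that $aw\notin Rv$ for some $w$. Take a basis $a_1v,\ldots,a_mv$ of $Rv$, so that $m<n$. The vectors $a_1(v+\lambda w),\ldots,a_m(v+\lambda w),aw$ are independent for $\lambda=0$. Hence they are independent for all but at most $m$ values of $\lambda$, and in particular for some $\lambda\neq0$. They all lie in $R(v+\lambda w)$, against the choice of $v$. Therefore $aU\subseteq Rv$ and $a^2U\subseteq Rav=0$. Taking $a=g-1$ with $g\in A_v$ proves the claim.

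Applying the claim to the last nontrivial term of the derived series, we lower the derived length by fixing one vector. The derived length of $P$ is at most $\lceil\log n\rceil$, so $|P|\leq|U|^{\lceil\log n\rceil}$.
\end{proof}

\begin{corollary}\label{co:foreign}
Let $p\geq5$, let $S\leq\GL_n(\F_q)$ be foreign and irreducible, and let $N$ be its normalizer. Then $N$ has no quadratic elements, and $\|N\|_p\ll n\log^2n$.
\end{corollary}

\begin{proof}
Suppose that the quadratic elements of $N$ generate a subgroup $L\neq1$. By Schur's lemma $C_N(S)$ has order prime to $p$, so $[L,S]\neq1$. As $S$ is quasisimple, $S=[L,S]\unlhd L$, contradicting Theorem~\ref{th:quoted}(c). Now apply Lemma~\ref{le:sylow}.
\end{proof}

\subsection{Components}

\begin{lemma}\label{le:layer}
Let $H\leq\GL_n(\F_q)$ with $O_p(H)=1$. There is a $p$-subgroup $P\leq H$, normalizing every component and centralizing $F(H)$, such that $\|H:E(H)P\|\ll n\log n$.
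\end{lemma}

\begin{proof}
Let $T$ be a Sylow $2$-subgroup of $E(H)$ and let $N=N_H(T)$, so that $H=E(H)N$ by the Frattini argument. The group $R=F(H)T$ is nilpotent of order prime to $p$, so $\|R\|\leq3n$. By Lemma~\ref{le:fix}(b), applied to the conjugation action on matrices, $O(\log n)$ elements of $R$ have the same centralizer as $R$. Since $N$ normalizes $R$, the group $L=C_H(R)$ satisfies $\|N:L\|\ll n\log n$.

If $S$ is a component, then $T\cap S\not\leq Z(S)$ by Theorem~\ref{th:quoted}(a), so $L$ normalizes $S$. By Theorem~\ref{th:quoted}(b), $L$ induces a solvable group on $S/Z(S)$. The kernel of all these actions centralizes $E(H)F(H)$, so $L$ is solvable. Take $P=O_p(L)$ and use Theorem~\ref{th:quoted}(d).
\end{proof}

\begin{lemma}\label{le:tensor}
Let $H\leq\GL(U)$, where $U$ is a direct sum of irreducible modules $U_j$. For every component $S_i$ of $H$ one can choose a nontrivial irreducible $S_i$-submodule $W_i$ of some $U_j$, in such a way that $\sum_{i:\,W_i\subseteq U_j}\dim W_i\leq\dim U_j$ for every $j$.
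\end{lemma}

\begin{proof}
By Clifford's theorem we may assume $H=E(H)$. Suppose that exactly $m$ components act nontrivially on $U_j$, and let $S_i$ be one of them. As an $S_i$-module, $U_j$ is a sum of copies of an irreducible module $W$, and $W\otimes\overline{\F}_q$ is multiplicity-free. On the other hand, the constituents of $U_j\otimes\overline{\F}_q$ are tensor products of $m$ modules of dimension at least $2$, one for each component. So there are at least $2^{m-1}\geq m$ copies of $W$. Any choice of the $W_i$ therefore works.
\end{proof}

\subsection{Conjugacy classes}

\begin{lemma}\label{le:classes}
A group $H\leq\GL_n(\F_q)$ has at most $q^{\|H\|_p+O(n\log^2n)}$ conjugacy classes.
\end{lemma}

\begin{proof}
By Sylow's theorem in centralizers, it is enough to show that there are $q^{O(n\log^2n)}$ classes of semisimple elements. Replacing $q$ by $q^2$, we may assume $q\equiv1\pmod4$.

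Let $Q$ be a power of $q$, let $\ell\neq p$ be a prime, and let $R\leq\GL_m(\F_Q)$ be an $\ell$-group. If $e$ is the order of $Q$ modulo $\ell$, a comparison of orders shows that $R$ is conjugate into $\F_{Q^e}^\times\wr\mathrm{Sym}(\lfloor m/e\rfloor)$. This wreath product has at most $(m^2Q^e)^b$ elements acting nontrivially on exactly $b$ blocks, and each has $\nu\geq be/2$. So, for every integer $s\geq0$, at most $(mQ)^{4s}$ elements of $R$ have $\nu\leq s$. If $x,x'$ lie in a semisimple class of $\GL_m(\F_Q)$ whose largest eigenspace over $\overline{\F}_q$ has codimension $s$, then $\nu(x^{-1}x')\leq2s$. Hence such a class meets $R$ in at most $(mQ)^{8s}$ elements.

There are at most $q^n$ semisimple classes in $\GL_n(\F_q)$; fix one. Write an element $g\in H$ of this class as the product $g_1\cdots g_r$ of its parts of prime power order, each of which is a fixed power of $g$. We choose the $g_i$ in turn. Given $h=g_1\cdots g_{i-1}$, its centralizer in $\GL_n(\F_q)$ is a product $\prod_a\GL_{m_a}(\F_{q^{d_a}})$, and the class of $g_i$ in this product is determined. Let $s_a$ be the codimension of the largest eigenspace of $g_i$ in the $a$-th factor. Up to $C_H(h)$-conjugacy, $g_i$ lies in a fixed Sylow subgroup of $C_H(h)$, so there are at most $(nq)^{8\sum_ad_as_a}$ choices for it.

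Consider a basis of eigenvectors of $g$ over $\overline{\F}_q$. For at least $\sum_ad_as_a$ of these vectors, the eigenspace of $hg_i$ containing the vector has at most half the dimension of the eigenspace of $h$ containing it. This happens to each vector at most $\log n$ times. The total number of choices is therefore at most $(nq)^{8n\log n}$.
\end{proof}

We combine this with the counting argument of Brauer and Fowler~\cite{BF55}.

\begin{corollary}\label{co:bf}
If $t$ is an involution of $H\leq\GL_n(\F_q)$, then
\[
\|H\|\leq2\|C_H(t)\|+\|H\|_p+O(n\log^2n).
\]
\end{corollary}

\begin{proof}
If $y$ is a product of two conjugates of $t$, the first factor inverts $y$. So $y$ has at most $|C_H(y)|$ such factorizations, and $|H:C_H(t)|^2\leq\sum_y|C_H(y)|$. The last sum is $|H|$ times the number of conjugacy classes.
\end{proof}

\section{Exponential sums}\label{se:exp}

This section depends only on Lemma~\ref{le:avg}. Let $\F$ be a field of order $Q$ and characteristic $p$, and let $\psi$ be a nontrivial additive character of $\F$. Let $U=\bigoplus_aU_a$ be a direct sum of $\F$-vector spaces, and let $\A=\prod_a\End(U_a)\subseteq\End(U)$. Let $S\leq\A^\times$ be a group such that the elements $g-1$, for $g\in S$, span $\A$ over $\F_p$. For $M\in\A$ put
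\[
\beta(M)=\E_{g\in S}\,\psi(\tr(Mg)).
\]
Note that $\beta(gMh)=\beta(M)$ for $g,h\in S$.

Fix integers $\rho,J$ with $1\leq J\leq\rho/100$. Call $D\in\A$ \emph{thick} if it has rank at least $\rho$ on every $U_a$. Call a subspace of $U$ \emph{graded} if it is a direct sum of subspaces of the $U_a$. For a complex representation $\pi$ of $S$ and a subgroup $L$, let $\pi^L$ be the space of $L$-fixed vectors.

\begin{proposition}\label{pr:exp}
Suppose that there are subgroups $X,Y\leq S$ such that the following hold.
\begin{enumerate}[(a)]
\item $(y-1)(x-1)=0$ for all $x\in X$ and $y\in Y$.
\item If $L$ is $X$ or an intersection of $1000$ conjugates of $Y$, then
\[
\Prob_{l\in L}(l-1\text{ is not thick})\leq Q^{-\rho J}.
\]
\item If $0\neq v\in U_a$ and $W\subseteq U_a$ is a subspace of codimension at least $\rho$, then $\Prob_{g\in S}(gv\in W)\leq10^{-3}$.
\item Every nontrivial irreducible complex representation $\pi$ of $S$ has $\dim\pi^Y\leq10^{-3}\dim\pi$.
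\end{enumerate}
Then $|\beta(M)|\leq Q^{-\rho\rk(M)/4}$ for every $M\in\A$ of rank at most $J$.
\end{proposition}

\begin{proof}
\emph{Step 1: three inequalities.} Fix $M\in\A$. For $s\in S$, define a function on $S\times S$ by $\Phi_s(g,h)=\psi(\tr(gMhs))$. Its mean is $\beta(M)$. For the normalized inner product we have
\[
\langle\Phi_s,\Phi_{s'}\rangle=\chi(s'^{-1}s),\qquad\text{where }\chi(s)=\E_g\,\beta((s-1)gM).
\]
Thus $\chi$ is a positive definite class function with $\chi(1)=1$. Hence $\chi=\sum_\pi c_\pi\tr\pi/\dim\pi$, where $\pi$ runs over the irreducible representations, $c_\pi\geq0$ and $\sum c_\pi=1$. For $L\leq S$, put
\begin{equation}\label{eq:NL}
N_L=\E_{g,h}\bigl|\E_{l\in L}\Phi_l(g,h)\bigr|^2=\E_{l\in L}\E_g\,\beta((l-1)gM)=\sum_\pi c_\pi\frac{\dim\pi^L}{\dim\pi}.
\end{equation}
Taking $L=S$ shows that the trivial representation has coefficient $|\beta(M)|^2$.

By (a) we have $\Phi_{yx}=\Phi_x\Phi_y\overline{\Phi_1}$. Averaging over $x,y,g,h$ and using the Cauchy--Schwarz inequality, we get
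\begin{equation}\label{eq:cs}
|\beta(M)|^2\leq N_XN_Y.
\end{equation}
By (d) and \eqref{eq:NL},
\begin{equation}\label{eq:weak}
N_Y\leq|\beta(M)|^2+10^{-3}(1-|\beta(M)|^2).
\end{equation}
Let $B$ be the intersection of $1000$ random conjugates of $Y$. Then $\pi^B$ contains $1000$ random translates of $\pi^Y$. By \eqref{eq:span} and (d), $\E\dim\pi^B\geq500\dim\pi^Y$ for every nontrivial $\pi$. Therefore
\begin{equation}\label{eq:strong}
N_Y\leq|\beta(M)|^2+\tfrac1{500}\E N_B.
\end{equation}

\emph{Step 2: a first bound.} Choose $M\neq0$ with $\beta_*=|\beta(M)|$ maximal. Since the elements $g-1$ span $\A$, we have $\beta_*<1$. By (b) and (c), $(x-1)gM=0$ holds with probability at most $2\cdot10^{-3}$ for $x\in X$ and $g\in S$. So $N_X\leq\beta_*+\xi\leq 1$, where $\xi=2\cdot10^{-3}(1-\beta_*)$. Now \eqref{eq:cs} and \eqref{eq:weak} give
\[
\beta_*^2\leq(\beta_*+\xi)(\beta_*^2+\xi)\leq\beta_*^3+2\xi.
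\]
Dividing $\beta_*^2-\beta_*^3\leq2\xi$ by $1-\beta_*$, we obtain $\beta_*<1/10$.

\emph{Step 3: induction on the rank.} Let $\beta_j$ be the maximum of $|\beta(M)|$ over $M$ of rank $j$, and put $w(j)=\rho j/2-5j^2$. We prove that $\beta_j\leq Q^{-w(j)}$ for $0\leq j\leq J$. This suffices, since $w(j)\geq\rho j/4$ in that range. The case $j=0$ is trivial, so let $j\geq1$ and assume the claim for smaller ranks.

An $i$-dimensional space has at most $\min\{Q^{ie},4Q^{e(i-e)}\}$ subspaces of codimension $e$. Let $D$ be thick, let $M'\in\A$ have rank $i$, and let $A\in\A$ be random. The image of $M'AD$ lies in a given graded subspace of codimension $e$ in $\im M'$ with probability at most $Q^{-\rho e}$. Hence
\begin{equation}\label{eq:rankdrop}
\Prob_A(\rk(M'AD)=i-e)\leq Q^{-(\rho-i)e}.
\end{equation}
For $1\leq i\leq j$, orthogonality of characters and the inequality $w(i)-w(i-e)\leq\rho e/2$ then give
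\begin{equation}\label{eq:kill}
\begin{split}
\Prob_g(DgM'=0)=\E_A\,\beta(M'AD)&\leq\beta_i+\sum_{e=1}^iQ^{-(\rho-i)e-w(i-e)}\\
&\leq\beta_i+\tfrac14Q^{-w(i)}.
\end{split}
\end{equation}

Now let $M$ have rank $j$ and $|\beta(M)|=\beta_j$. If $DgM$ has rank $j-i$, then $Dg$ kills a graded $i$-dimensional subspace of $\im M$, and \eqref{eq:kill} bounds the probability of this for each such subspace. Separating the cases $i=0$ and $i=j$, we find
\begin{align*}
\E_g|\beta(DgM)|&\leq\beta_j+\Bigl(\beta_j+\tfrac14Q^{-w(j)}\Bigr)+\sum_{0<i<j}4Q^{i(j-i)}\cdot2Q^{-w(i)}\cdot Q^{-w(j-i)}\\
&\leq2\beta_j+\tfrac12Q^{-w(j)},
\end{align*}
because $w(i)+w(j-i)=w(j)+10i(j-i)$. By \eqref{eq:NL}, every $L$ as in (b) therefore has $N_L\leq2\beta_j+Q^{-w(j)}$.

Suppose that $\beta_j>Q^{-w(j)}$. Then $N_L\leq3\beta_j$ for all these $L$, and \eqref{eq:cs} and \eqref{eq:strong} give $\beta_j^2\leq3\beta_j(\beta_j^2+3\beta_j/500)$. So $1\leq3\beta_j+9/500$, which contradicts Step~2.
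\end{proof}

\begin{corollary}\label{co:exp}
Under the hypotheses of Proposition~\ref{pr:exp}, the following hold.
\begin{enumerate}[(a)]
\item The pointwise stabilizer in $S$ of a graded subspace of dimension $j\leq J$ has index at least $\frac12Q^{\rho j/4}$.
\item If $P\in\A$ is an idempotent of rank at most $J$, then $\{PgP:g\in S\}=P\A P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let the subspace in (a) be the image of $M'\in\A$. The identity is thick, since by hypothesis some element is. By \eqref{eq:rankdrop},
\[
\Prob_g((g-1)M'=0)\leq\E_A|\beta(M'A)|\leq\sum_{e=0}^jQ^{-(\rho-j)e-\rho(j-e)/4}\leq2Q^{-\rho j/4}.
\]
For (b), let $T\in P\A P$. At most $Q^{2Jj}$ elements of $P\A P$ have rank $j$, so Fourier inversion gives
\[
|P\A P|\cdot\Prob_g(PgP=T)=\sum_{M\in P\A P}\psi(-\tr(MT))\beta(M)\geq1-\sum_{j\geq1}Q^{(2J-\rho/4)j}>0.\qedhere
\]
\end{proof}

\section{Estimates in an extremal group}\label{se:est}

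This section and the next work under a common hypothesis.

\begin{assumption}
We have $p\geq5$, $0<\eta\leq1$ and $\kappa\geq1$. Every foreign irreducible subgroup of $\GL_d(\F_q)$ with $d\leq n$ has size at most $\kappa d^{1+\eta}$. The group $G\leq\GL_n(\F_q)$ is foreign and irreducible, of size exactly $\Lambda=\kappa n^{1+\eta}$.
\end{assumption}

We aim to show that this is impossible when $n$ is large in terms of $\eta$, and we take $n$ to be large throughout. Implied constants now depend only on $\eta$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly in $q$, $\kappa$ and the groups involved. Put
\[
k=\Lambda/n,\qquad\tau=n^{1+\eta/2},\qquad\gamma=\frac{\eta}{1+\eta},\qquad\theta=(\tau/\Lambda)^\gamma.
\]
Then $k\geq n^\eta$ and $\theta\log n=o(1)$. Also $\kappa\leq n$, because $\Lambda\leq n^2$.

Call $H\leq\GL(U)$ \emph{admissible} if $\dim U\leq n$ and $|H|$ divides $|G|$. The module $U$ is part of the data. Admissibility passes to subgroups and to groups induced on subquotients of $U$. By Corollary~\ref{co:foreign}, every admissible $H$ satisfies
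\begin{equation}\label{eq:smallp}
\|H\|_p\ll n\log^2n=o(\tau).
\end{equation}

\begin{lemma}\label{le:size}
Let $H\leq\GL(U)$ be admissible. Let $u_j$ be the dimensions of the nontrivial composition factors of $U$, and let $S_i$ be the foreign components of $\overline H=H/O_p(H)$.
\begin{enumerate}[(a)]
\item $\|H\|-\|E(\overline H)\|=o(\tau)$. In particular $\|H:[H,H]\|=o(\tau)$.
\item $\|H\|\leq\sum_i\|S_i/Z(S_i)\|+o(\tau)\leq\kappa\sum_ju_j^{1+\eta}+o(\tau)$.
\item If more than half of the elements of $H$ have $\nu\leq r$, then $\|H\|\leq\kappa(8r)^{1+\eta}+o(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:smallp} and Lemma~\ref{le:layer}, applied to $\overline H\leq\GL(\overline U)$. By Theorem~\ref{th:quoted}(d)--(e), the centre of $E(\overline H)$ and the components that are not foreign contribute at most $3n+3\|H\|_p$ to its size. This gives the first inequality in (b). The second follows from Lemma~\ref{le:tensor}, since the Assumption gives $\|S_i/Z(S_i)\|\leq\kappa(\dim W_i)^{1+\eta}$.

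In (c), every element of $H$ is a product of two elements with $\nu\leq r$. Hence $\sum u_j\leq8r$ by Lemma~\ref{le:fix}(a), and (b) applies.
\end{proof}

\subsection{Elements with a large fixed space}

\begin{proposition}\label{pr:low}
Let $H\leq\GL(U)$ be admissible, and let $0<\delta\leq1$. The set of $h\in H$ with $\nu(h)\leq\delta n$ has size at most $66\sqrt\delta\,\Lambda+\tau$.
\end{proposition}

\begin{proof}
Write the size of this set as $2\sqrt\delta\,\Lambda+\sigma$; we may assume $\sigma\geq1$. Let $\mathbf v$ consist of $j=\lceil k/\sqrt\delta\rceil\leq2k/\sqrt\delta$ random vectors, so that $h\in H_{\mathbf v}$ with probability $q^{-j\nu(h)}$. The expected number of elements of $H_{\mathbf v}$ with $\nu\leq\sqrt\delta\,n$ is at least $q^\sigma$. The expected number of its other elements is at most $q^{\Lambda-j\sqrt\delta n}\leq1$.

So for some $\mathbf v$ the former outnumber the latter by at least $q^\sigma-1\geq q^{\sigma-1}$. Lemma~\ref{le:size}(c) now gives $\sigma-1\leq\|H_{\mathbf v}\|\leq64\sqrt\delta\,\Lambda+o(\tau)$.
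\end{proof}

For an involution $t\in H$ we have $U=C_U(t)\oplus[U,t]$. Let $X_t(H)$ and $Y_t(H)$ be the kernels of $C_H(t)$ on $C_U(t)$ and on $[U,t]$ respectively. Then
\begin{equation}\label{eq:orth}
(x-1)(y-1)=(y-1)(x-1)=0\qquad(x\in X_t(H),\ y\in Y_t(H)).
\end{equation}
Proposition~\ref{pr:low} bounds the conjugacy class of $t$, and Lemma~\ref{le:size}(b) bounds the group induced by $C_H(t)$ on $[U,t]$. Together they give
\begin{equation}\label{eq:cheap}
\|H:Y_t(H)\|\ll\sqrt{\nu(t)/n}\,\Lambda+\tau.
\end{equation}

\subsection{Stabilizers of vectors}

For admissible $H\leq\GL(U)$, let $b(H)$ be the least length of a tuple $\mathbf v$ of vectors of $U$ with $\|H_{\mathbf v}\|\leq\tau$. Clearly
\begin{equation}\label{eq:blower}
\|H\|\leq n\,b(H)+\tau.
\end{equation}

\begin{proposition}\label{pr:base}
Let $H\leq\GL(U)$ be admissible.
\begin{enumerate}[(a)]
\item $b(H)\ll k(\|H\|/\Lambda)^\gamma$.
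\item If $L\leq H$, then $b(H)\leq b(L)+O\bigl(k(\|H:L\|/\Lambda)^\gamma+k\theta\bigr)$.
\item If $t\in H$ is an involution and $H_+$ is the group induced by $C_H(t)$ on $C_U(t)$, then $b(H)\leq b(H_+)+O\bigl(k(\|X_t(H)\|/\Lambda)^\gamma+k\theta\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\|H\|=s\Lambda>\tau$, and let $\sigma$ be the largest size of an orbit of $H$ on $U$. Every stabilizer $H_v$ has at least $|H|q^{-\sigma}$ elements. On average over $v$, it contains at most $|H|q^{-\sigma-1}$ elements with $\nu>\sigma+1$. So Lemma~\ref{le:size}(c) applies to some $H_v$ with $r=\sigma+1$, and
\[
\|H\|\leq n+\kappa(8\sigma+8)^{1+\eta}+o(\tau).
\]
Hence $\sigma+1\gg(\|H\|/\kappa)^{1/(1+\eta)}=ns^{1-\gamma}$. This is large, because $\|H\|/\kappa>\tau/n$, so also $\sigma\gg ns^{1-\gamma}$. Fixing a vector in a largest orbit therefore lowers $s$ by $\gg s^{1-\gamma}/k$. By concavity it lowers $s^\gamma$ by $\gg1/k$, and iterating proves (a).

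For (b), take $b(L)$ vectors with $\|L_{\mathbf v}\|\leq\tau$. Then $\|H_{\mathbf v}\|\leq\|H:L\|+\tau$, and we apply (a) to $H_{\mathbf v}$.

For (c), take $b(H_+)$ vectors of $C_U(t)$ with $\|(H_+)_{\mathbf v}\|\leq\tau$. Then $t\in H_{\mathbf v}$, and its centralizer in $H_{\mathbf v}$ has size at most $\|X_t(H)\|+\tau$. By Corollary~\ref{co:bf} and \eqref{eq:smallp}, $\|H_{\mathbf v}\|\leq2\|X_t(H)\|+3\tau$. Again we apply (a).
\end{proof}

\subsection{Involutions}

We now show that a large admissible group has an involution with two large eigenspaces.

\begin{proposition}\label{pr:inv}
Let $H\leq\GL(U)$ be admissible, and let $0<\delta\leq1$. Suppose that every involution $t\in H$ has $\dim[U,t]\leq\delta n$ or $\dim C_U(t)\leq\delta n$. Then $\|H\|\ll(\delta^\eta+o(1))\Lambda$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:size}(b) we may assume $\dim U>3\delta n$. Call an involution \emph{small} if it has $\nu\leq\delta n$. If two distinct commuting involutions are both small, or both not small, then their product has $\nu\leq2\delta n$ and hence is small.

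Let $A$ be maximal among the elementary abelian $2$-subgroups of $H$ all of whose involutions are small, and put $F=[U,A]$. A random element of $A$ negates a given common eigenvector in $F$ with probability $1/2$, so $\dim F\leq2\delta n$. For the same reason we can choose $t_1,\ldots,t_r\in A$ so that the spaces $U_0=U$ and $U_i=C_U(t_1,\ldots,t_i)$ satisfy
\[
\dim(F\cap U_i)\leq\tfrac12\dim(F\cap U_{i-1}),
\]
stopping as soon as $U_r=C_U(A)$. Then $r\leq1+\log n$, and $F$ is the direct sum of the spaces $F_i=[U_{i-1},t_i]$, where $\dim F_i\leq2^{2-i}\delta n$.

Let $H_i\geq A$ be the subgroup of $H$ preserving each of $F_1,\ldots,F_i,U_i$, and let $L_i=H_i^{U_i}$. Then $L_i$ is the group induced on $U_i$ by the centralizer of $t_i$ in $L_{i-1}$. The group $X_{t_i}(L_{i-1})$ acts faithfully on $F_i$, so it has size at most $(2^{2-i}\delta)^{1+\eta}\Lambda+\tau$. Applying Proposition~\ref{pr:base}(c) $r$ times, we get
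\begin{equation}\label{eq:chain}
b(H)\leq b(L_r)+O(k\delta^\eta+k\theta\log n).
\end{equation}

The kernel $N$ of $H_r$ on $F$ centralizes $A$ and meets it trivially. By maximality of $A$ it has no small involution, and so it has no two distinct commuting involutions. If $z\in N$ is an involution and $zv=-v\neq0$, then $z$ normalizes $N_v$ and centralizes none of its involutions. Thus $N_v$ has odd order. Whether or not such a $z$ exists, Theorem~\ref{th:quoted}(a),(d) and \eqref{eq:smallp} give $\|N\|\leq\tau$.

It follows that $\|L_r\|\leq\|H_r\|\leq(2\delta)^{1+\eta}\Lambda+2\tau$. We conclude by Proposition~\ref{pr:base}(a), \eqref{eq:chain} and \eqref{eq:blower}.
\end{proof}

\section{Finding a quadratic element}\label{se:find}

We keep the Assumption and the notation of Section~\ref{se:est}. The goal of this section is the following statement.

\begin{theorem}\label{th:bounded}
If the Assumption holds, then $n$ is bounded in terms of $\eta$.
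\end{theorem}

\subsection{Finding the quasisimple group $S$}

We first replace $G$ by a group that is extremal in a second sense.

\begin{proposition}\label{pr:S}
There is an admissible foreign group $S\leq\GL(V)$ with $\|S\|\gg\Lambda$, where $V$ is a direct sum of nontrivial irreducible modules of dimension $\gg n$, such that the following hold.
\begin{enumerate}[(a)]
\item If $B\leq S$ and $\|S:B\|\leq\varepsilon\Lambda$, then on every irreducible summand $V_0$ of $V$ the group $B$ has a composition factor of dimension at least $(1-O(\varepsilon^\gamma)-o(1))\dim V_0$.
\item If $t\in S$ is an involution, then $\nu(t)/n\ll(\|X_t(S)\|/\Lambda)^\gamma+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For admissible $H\leq\GL(U)$, put $\Sigma(H)=\sum_j(u_j/n)^2\leq1$, where $u_j$ now runs over the dimensions of all the composition factors of $U$. If $b(H)>0$, then $\|H\|>\tau$, and Lemma~\ref{le:size}(b) and Jensen's inequality give $\|H\|\leq2\Lambda\Sigma(H)^\eta$. By Proposition~\ref{pr:base}(a), in all cases
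\[
b(H)\ll k\,\Sigma(H)^{2\alpha},\qquad\text{where }\alpha=\eta\gamma/2.
\]

Choose an admissible $H\leq\GL(U)$ with $U\neq0$ that maximizes $b(H)/\Sigma(H)^\alpha$. By \eqref{eq:blower}, the value for $G$ is at least $k/2$. It follows in turn that $\Sigma(H)\gg1$, that $b(H)\gg k$, and that $\|H\|\gg\Lambda$. Every admissible $H'$ has $b(H')\leq b(H)(\Sigma(H')/\Sigma(H))^\alpha$. Since $1-x^\alpha\geq\alpha(1-x)$ for $0\leq x\leq1$, we obtain
\begin{equation}\label{eq:extremal}
\Sigma(H)-\Sigma(H')\ll\frac{b(H)-b(H')}{k}\qquad\text{whenever }\Sigma(H')\leq\Sigma(H).
\end{equation}

Let $S_i$ be the foreign components of $\overline H=H/O_p(H)\leq\GL(\overline U)$, and put $s_i=\|S_i/Z(S_i)\|/\Lambda$. Lemma~\ref{le:size}(b) gives $\sum s_i\gg1$, while Lemma~\ref{le:tensor} and the Assumption give $\sum s_i^{1-\gamma}\leq1$. So some $S=S_i$ has $s_i\gg1$. By Clifford's theorem $\overline U=V\oplus C_{\overline U}(S)$, where $V$ is a sum of nontrivial irreducible $S$-modules. By the Assumption each of these has dimension $\gg n$. Hence there are $O(1)$ of them, and $\|\End_S(V)\|\ll n$.

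The product of all the other components of $\overline H$ acts on $V$ through $\End_S(V)$. Let $E_1$ be the kernel of this action. The group $S\times E_1$ acts factor by factor on $V\oplus C_{\overline U}(S)$, and Lemma~\ref{le:size}(a) gives
\begin{equation}\label{eq:SE}
\|H\|-\|S\times E_1\|\leq\tau.
\end{equation}

For (a), let $d_0=\dim V_0$, and let $d_1$ be the largest dimension of a composition factor of $B$ on $V_0$. Let $L_0$ and $L$ be the preimages in $H$ of $S\times E_1$ and $B\times E_1$. Then
\[
\Sigma(H)-\Sigma(L)\geq\Sigma(L_0)-\Sigma(L)\geq(d_0^2-d_0d_1)/n^2\gg1-d_1/d_0.
\]
The left side is $O(\varepsilon^\gamma+\theta)$ by \eqref{eq:extremal}, \eqref{eq:SE} and Proposition~\ref{pr:base}(b).

For (b), lift $t$ to an involution $\tilde t\in H$, and let $H_+$ be the group induced by $C_H(\tilde t)$ on $C_U(\tilde t)$. Let $\nu_j$ be the rank of $t-1$ on the $j$-th composition factor of $U$. Then $\sum\nu_j=\nu(t)$, and $u_j\gg n$ whenever $\nu_j>0$. Therefore
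\[
\Sigma(H)-\Sigma(H_+)\geq\sum_j\frac{u_j^2-(u_j-\nu_j)^2}{n^2}\gg\frac{\nu(t)}n.
\]
By \eqref{eq:extremal} and Proposition~\ref{pr:base}(c), $\nu(t)/n\ll(\|X_{\tilde t}(H)\|/\Lambda)^\gamma+\theta$. Finally, the image of $X_{\tilde t}(H)$ in $\overline H$ centralizes $t$ and acts trivially on $C_{\overline U}(t)\supseteq C_{\overline U}(S)$. Its intersection with $S\times E_1$ thus lies in $X_t(S)$. So $\|X_{\tilde t}(H)\|\leq\|X_t(S)\|+\tau$ by \eqref{eq:SE}, and (b) follows.
\end{proof}

\begin{corollary}\label{co:smallinv}
For every $\delta>0$ there is $c=c(\delta,\eta)>0$ such that, if $n$ is large in terms of $\delta$ and $\eta$, then $S$ has an involution $t$ with $cn\leq\nu(t)\leq\delta n$.
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:inv}, $S$ has an involution $t$ with $\nu(t)\gg n$. For any such $t$, Proposition~\ref{pr:S}(b) gives $\|X_t(S)\|\gg\Lambda$. Apply Proposition~\ref{pr:inv} to $X_t(S)\leq\GL([V,t])$. We obtain an involution $t'$ whose two eigenspaces in $[V,t]$ both have dimension $\gg n$. These dimensions are $\nu(t')$ and $\nu(tt')$, and one of them is at most $\nu(t)/2$. Repeat this step $\lceil\log(1/\delta)\rceil$ times.
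\end{proof}

\subsection{Finding the subgroups $X$ and $Y$}

We make the following choices in order. The constants $\varepsilon_1,c_1,\delta_1\in(0,1)$ depend only on $\eta$.
\begin{enumerate}[(1)]
\item Choose $\varepsilon_1$ so small that $\varepsilon_1\Lambda\leq\|S\|/2$, and that for $\varepsilon=\varepsilon_1$ the composition factor in Proposition~\ref{pr:S}(a) has dimension at least $0.9\dim V_0$.
\item By Corollary~\ref{co:smallinv} and \eqref{eq:cheap}, choose an involution $t_1$ with $\nu(t_1)\gg n$ such that $Y=Y_{t_1}(S)$ satisfies $\|S:Y\|\leq10^{-4}\varepsilon_1\Lambda$. Put $X=X_{t_1}(S)$.
\item By Proposition~\ref{pr:S}(b), choose $c_1$ so that $X$ and every intersection of $1000$ conjugates of $Y$ have size at least $3c_1\Lambda$.
\item By Proposition~\ref{pr:low}, choose $\delta_1$ so that in every admissible group the elements with $\nu\leq\delta_1n$ form a set of size at most $c_1\Lambda$.
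\item By Corollary~\ref{co:smallinv} and \eqref{eq:cheap}, choose an involution $t$ with $\nu(t)\gg n$ such that $\|S:Y_t(S)\|\leq c_1\Lambda/20$ and $\nu(t)\leq10^{-3}\delta_1\dim V_0$ for every irreducible summand $V_0$ of $V$.
\item Fix a summand $V_0$ on which $t-1$ has rank $\gg n$.
\end{enumerate}
From now on we replace $S$, with its subgroups and elements, by their images in $\GL(V_0)$. The kernel is central and of order prime to $p$, so sizes drop by at most $3n$, and indices do not increase.

Next we pass to the field of definition. Let $U_1$ be an irreducible $\F_pS$-submodule of $V_0$. Then $V_0$ is the sum of the scalar multiples of $U_1$, hence a direct sum of copies of it. Let $\F=\End_{\F_pS}(U_1)$, $Q=|\F|$ and $d=\dim_\F U_1$. The $\F_p$-span of $S$ is $\End_\F(U_1)$. We have $Q^d\leq q^n$, so $\|S\|\leq dn$ and $d\gg k$.

An element $D\in\End_\F(U_1)$ has the same ratio of rank to dimension on $U_1$ and on $V_0$. Moreover, $DU_1\mapsto DV_0$ is a well-defined map from $\F$-subspaces of $U_1$ to $\F_q$-subspaces of $V_0$, and it respects inclusions and the action of $S$. Hence Proposition~\ref{pr:S}(a) and choice (1) hold for $U_1$ in place of $V_0$, and therefore also for $U_1^*$.

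If $U_1^*\cong U_1$ as $\F_pS$-modules, put $U=U_1$. Otherwise put $U_2=U_1^*$ and $U=U_1\oplus U_2$. In both cases the $\F_p$-span of $S$ is $\A=\prod_a\End_\F(U_a)$. The elements $g-1$ span an ideal that is nonzero on each $U_a$, so they span $\A$ too. Put $\rho=\lfloor\delta_1d\rfloor$, and let $J$ be the largest integer with
\begin{equation}\label{eq:J}
J\leq\rho/100\qquad\text{and}\qquad Q^{\rho J}\leq q^{c_1\Lambda}.
\end{equation}
Since $Q^\rho\leq q^n$, we have $J\gg k$. In particular $J$ is large.

\begin{proposition}\label{pr:hyp}
The hypotheses of Proposition~\ref{pr:exp} hold for $S,X,Y,\rho,J$.
\end{proposition}

\begin{proof}
Hypothesis (a) follows from \eqref{eq:orth}. The groups in hypothesis (b) have size at least $2c_1\Lambda$ by (3). By (4), the elements $l$ with $l-1$ not thick form a set of size at most $c_1\Lambda$. So (b) follows from \eqref{eq:J}.

\emph{Hypothesis (c).} Let $\mu$ be the distribution of $gv$, and suppose that $\mu(W)>10^{-3}$. Take $j=\lceil\log(2000d)\rceil$ random linear forms vanishing on $W$, and let $W'$ be their common kernel. A vector outside $W$ lies in $W'$ with probability $Q^{-j}$, so we can fix the forms so that $\mu(W'\setminus W)\leq1/(2000d)$. The subgroup $B$ fixing all of them has $\|S:B\|\leq jn=o(\Lambda)$.

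The $B$-submodule $W''=\bigcap_{h\in B}hW$ is an intersection of at most $d$ of the spaces $hW$. Each of these has $\mu(W'\setminus hW)\leq1/(2000d)$, so $\mu(W'')\geq1/2000$. Applying \eqref{eq:avg} to the translates of the line $\F v$ gives $\dim W''\geq d/2000$. As $W''$ also has codimension at least $\rho\gg d$, this contradicts Proposition~\ref{pr:S}(a).

\emph{Hypothesis (d).} We use the shrinking of commutators from the Bieberbach--Frobenius proof of Jordan's theorem, averaged over a conjugacy class. Suppose that a nontrivial irreducible unitary representation $\pi$ has $\dim\pi^Y>10^{-3}\dim\pi$. By \eqref{eq:span}, some intersection $B$ of $7000$ conjugates of $Y$ has $\dim\pi^B\geq0.999\dim\pi$.

Let $\lambda(g)$ be the squared Hilbert--Schmidt norm of $\pi(g)-1$, divided by $\dim\pi$. Then $\lambda(h)\leq0.004$ for $h\in B$. Choose a noncentral $x\in S$ with $\lambda(x)$ minimal; as $S$ is quasisimple, $\lambda(x)>0$. Let $x'$ be a random conjugate of $x$, and put $T=\pi(x')-1$. By Schur's lemma, $\E\,T^*T=\E\,TT^*=\lambda(x)\cdot1$. Since $\pi(x'h)-\pi(hx')=T(\pi(h)-1)-(\pi(h)-1)T$, it follows that
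\[
\E_{x'}\lambda([x',h])\leq4\lambda(x)\lambda(h)\leq0.016\,\lambda(x)\qquad(h\in B).
\]
By the choice of $x$, the commutator $[x',h]$ is noncentral with probability at most $0.016$. For fixed $x'$, the elements $h\in B$ with $[x',h]$ central form a subgroup. So with probability at least $0.968$ this subgroup is all of $B$, and then $x'$ centralizes $B_1=[B,B]$.

By (2) and Lemma~\ref{le:size}(a), $\|S:B_1\|\leq\varepsilon_1\Lambda$. So $B_1$ has a composition factor on $U_1$ of dimension at least $0.9d$, necessarily of multiplicity one. Let $W_0$ be the largest $B_1$-submodule of $U_1$ that does not involve this factor. Then the socle $W_1/W_0$ of $U_1/W_0$ is the factor itself. The centralizer of $B_1$ preserves $W_0$ and $W_1$, and by Schur's lemma it induces an abelian group on $W_1/W_0$.

Choose conjugates $x_1,x_2$ of $x$ with $z=[x_1,x_2]\neq1$. For random $g\in S$, put $D=g(z-1)g^{-1}\in\End_\F(U_1)$. With probability at least $0.936$ both $gx_1g^{-1}$ and $gx_2g^{-1}$ centralize $B_1$. In that event $DW_1\subseteq W_0$, whence
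\[
\rk D\leq\dim(\im D\cap W_0)+\dim(\row D\cap W_1^\perp).
\]
But $\dim W_0+\dim W_1^\perp\leq0.1d$, so by \eqref{eq:avg} the right side has mean at most $0.1\rk D$. This is a contradiction.
\end{proof}

\subsection{Finding the element}

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
Suppose that $n$ is large. Let $t$ be the involution from (5), and put $m=\dim_\F[U_1,t]$. By (5) and (6), we have $m\geq3$ and $2m\leq\rho/100$.

We claim that $2m\leq J$. Otherwise $J+1\leq\rho/100$, so $Q^{\rho(J+1)}>q^{c_1\Lambda}$ by the maximality of $J$. Take a subspace of $[U_1,t]$ of dimension $\lfloor J/2\rfloor\geq(J+1)/3$. By Corollary~\ref{co:exp}(a), its pointwise stabilizer has index at least $\frac12q^{c_1\Lambda/12}$. By (5), this index is at most $q^{c_1\Lambda/20}$. The contradiction proves the claim.

Thus Corollary~\ref{co:exp}(b) applies to the idempotent $P=(1-t)/2\in\A$. We use it to find $g\in S$ such that, on $U_1$,
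\begin{equation}\label{eq:block}
T=PgP\neq0,\qquad T'=Pg^{-1}P,\qquad TT'=T'T=0.
\end{equation}
If $U=U_1\oplus U_1^*$, the second coordinate of $PgP$ is the transpose of $T'$. So we may prescribe any $T\neq0$ together with $T'=0$.

If $U=U_1$, the isomorphism $U_1\cong U_1^*$ shows that $g\mapsto g^{-1}$ extends to an anti-automorphism $*$ of the ring $\A$, of order two and fixing $P$. Its restriction to $P\A P\cong\mathrm{Mat}_m(\F)$ is the adjoint map of a nondegenerate symmetric, alternating or hermitian form. As $m\geq3$, this form has an isotropic vector $u\neq0$. The map $T:v\mapsto\langle v,u\rangle u$ satisfies $T^*=\pm T$ and $T^2=0$. Choosing $g$ with $PgP=T$ gives $T'=T^*$, and \eqref{eq:block} holds again.

Working on $U_1$, put $t'=gtg^{-1}$ and $P'=gPg^{-1}$. By \eqref{eq:block},
\[
PP'\neq0,\qquad PP'P=P'PP'=0.
\]
In particular $PP'\neq P'P$. Expanding $t=1-2P$ and $t'=1-2P'$, we get
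\[
(tt')^2=1+4(P'P-PP'),\qquad(P'P-PP')^2=0.
\]
So $(tt')^2$ is quadratic on $U_1$, and hence on $V_0$. But $S\leq\GL(V_0)$ is foreign and irreducible, which contradicts Corollary~\ref{co:foreign}.
\end{proof}

\section{Proof of the main theorem}\label{se:final}

It remains to pass from Theorem~\ref{th:bounded} to quasisimple groups, and from these to arbitrary groups. We may assume $\eta\leq1$ and $n\geq2$. Implied constants depend only on $\eta$.

\begin{proof}[Proof of Theorem~\ref{th:simple}]
Suppose that $S$ is foreign. Let $\kappa$ be the maximum of $\|G\|/d^{1+\eta}$ over all $d\leq n$ and all foreign irreducible $G\leq\GL_d(\F_q)$. If $\kappa\geq1$, a group attaining the maximum satisfies the Assumption, with its dimension $d$ in place of $n$. Then $\kappa\leq d\ll1$ by Theorem~\ref{th:bounded}. So in all cases $\|S\|\ll n^{1+\eta}$.

The normalizer $N$ of $S$ is irreducible, and $C_N(S)$ is cyclic. Hence $O_p(N)=1$ and $E(N)=S$. Lemma~\ref{le:layer} and Corollary~\ref{co:foreign} now give $\|N:S\|\ll n\log^2n$.
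\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:liebeck}]
The socle of $H$ is $S/Z(S)$ for a quasisimple absolutely irreducible $S\leq\GL_n(\F_q)$, and $H\cap\mathrm{PGL}_n(\F_q)$ has index $O(\log q)$ in $H$. If $S$ is foreign, apply Theorem~\ref{th:simple}. Otherwise $|H|<q^{3n}$ by the defining-characteristic case of \cite[Thm.~4.1]{Lie85}. That case concerns the representations of known groups and does not use CFSG.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\Gamma_3=O_p(\Gamma)$. The group $H=\Gamma/\Gamma_3$ acts faithfully on the sum of the composition factors of $\F_q^n$. Let $S_i$ be its components, with modules $W_i$ as in Lemma~\ref{le:tensor}, so that $\sum\dim W_i\leq n$. Let $\Gamma_1/\Gamma_3$ be the product of the components that are not foreign, and let $\Gamma_2/\Gamma_3$ be its centre. These subgroups are normal, and (b)--(d) hold because $O_p(H)=1$.

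Write $E=E(H)$. By Theorem~\ref{th:simple},
\[
\|E:\Gamma_1/\Gamma_3\|\leq\|Z(E)\|+\sum_{S_i\text{ foreign}}\|S_i/Z(S_i)\|\ll n+\sum_i(\dim W_i)^{1+\eta}\ll n^{1+\eta}.
\]
Let $P$ be as in Lemma~\ref{le:layer}, so that $\|H:EP\|\ll n\log n$. We still have to bound $\|EP:E\|$.

An element of $P$ that induces an inner automorphism on every $S_i/Z(S_i)$ lies in $E\,C_H(EF(H))\leq EF(H)$. Since $p\nmid|F(H)|$, it lies in $E$. Hence $\|EP:E\|\leq\sum_i\|P_i\|$, where $P_i$ is the image of $P$ in $\Out(S_i/Z(S_i))$.

If $S_i$ is not foreign, then $|P_i|\ll n^2\log q$ by Theorem~\ref{th:quoted}(e), so $\|P_i\|\ll\log n$. If $S_i$ is foreign, a subgroup of index at most $n$ in $P$ fixes the isomorphism class of the $S_i$-module $W_i$. The automorphisms of $S_i/Z(S_i)$ that this subgroup induces are also induced by the normalizer of $S_i^{W_i}$ in $\GL(W_i)$. So $\|P_i\|\ll\log n+(\dim W_i)^{1+\eta}$ by Theorem~\ref{th:simple}. There are at most $n$ components, and therefore $\|EP:E\|\ll n^{1+\eta}$. This proves (a).
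\end{proof}

\end{document}
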